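\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\defeq{\coloneqq}
\newcommand\aInt{\widehat{\alpha}}
\newcommand\gInt{\widehat{\gamma}}
\newcommand\hU{\widehat{U}}
\renewcommand\emptyset{\varnothing}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Characterizing the angle sums of simplicial polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $\gInt$-vector of a simplicial polytope encodes its angle sums as the $h$-vector encodes its face numbers. Manecke (2020) proved linear inequalities on $\gInt$ that hold for all non-negative cone angles. We extend them to a complete characterization of these $\gInt$-vectors in every dimension. For the solid angle we prove further inequalities, which depend on the $h$-vector, and show that they are exact for simplices, for stacked and neighborly polytopes, and in dimension at most four. In every dimension, solid angles realize each vector that has an integral $h$-vector and satisfies the linear inequalities with a margin of lower order. This determines all linear inequalities on solid angle sums and shows that unimodality fails in every dimension $d\ge 6$.
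\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The face numbers $f_i$ of simplicial $d$-polytopes are completely understood. Define the $h$-vector by
\[
 \sum_{k=0}^d h_k\,t^{d-k} \ = \ \sum_{i=0}^d f_{i-1}\,(t-1)^{d-i}\,,
\]
and put $g_0=h_0$ and $g_k=h_k-h_{k-1}$. An \Defn{M-sequence} counts by degree the elements of a non-empty set of monomials that is closed under taking divisors. By the $g$-theorem of Billera--Lee \cite{BL} and Stanley \cite{St80}, an integer vector is the $h$-vector of a simplicial $d$-polytope if and only if $h_k=h_{d-k}$ for all $k$ and $(g_0,\dots,g_{\lfloor d/2\rfloor})$ is an M-sequence. This article is about the corresponding problem for angle sums.

A \Defn{cone angle} \cite{BMS} is a valuation $\alpha$ on the polyhedral cones in $\R^d$ that vanishes on cones of dimension less than $d$ and has $\alpha(\R^d)=1$. It is \Defn{non-negative} if all its values are, and \Defn{even} if $\alpha(-C)=\alpha(C)$ for all $C$. The main example is the normalized \Defn{solid angle} $\nu$. Let $\aInt_i(P)$ be the sum of the values of $\alpha$ on the tangent cones at the $i$-faces of a simplicial $d$-polytope $P$, and let $\aInt_{-1}=0$. Replacing $f$ by $\aInt$ in the identity above defines the \Defn{$\gInt$-vector} $\gInt(\alpha,P)$ of Camenga \cite{Cam}. It always has $\gInt_0=0$ and $\gInt_d=1$. The linear equations on solid angle sums go back to Sommerville \cite{Som}, H\"ohn \cite{Hoehn} and Perles--Shephard \cite{PS}, and Camenga showed that there are no others.

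Throughout, $d\ge3$, $n\defeq\lfloor d/2\rfloor$ and $m\defeq\lfloor (d-1)/2\rfloor$. For $\gamma=(\gamma_0,\dots,\gamma_d)\in\R^{d+1}$ and $0\le k\le n$ we write
\[
 \delta_k \ \defeq \ \gamma_k-\gamma_{k-1}\,,\qquad y_k \ \defeq \ \gamma_{d-k}-\gamma_k\,,
\]
where $\gamma_{-1}=0$. On the vectors with $\gamma_0=0$ and $\gamma_d=1$, the $d-1$ numbers $\delta_1,\dots,\delta_n,y_1,\dots,y_m$ are affine coordinates. The known inequalities take the following form.

\begin{thm}[{Manecke \cite[Theorem 1.3]{Man}}]\label{thm:manecke}
Let $\alpha$ be a non-negative cone angle, $P$ a simplicial $d$-polytope and $\gamma=\gInt(\alpha,P)$. Then $\gamma_k+\gInt_{d-k}(\alpha,-P)=h_k(P)$ for all $k$, and $\delta_k\ge0$ and $y_k\ge0$ for $1\le k\le n$.
\end{thm}

Our first result completes these inequalities to a characterization.

\begin{thm}\label{thm:main}
Let $\gamma\in\R^{d+1}$ with $\gamma_0=0$ and $\gamma_d=1$. There are a non-negative cone angle $\alpha$ and a simplicial $d$-polytope $P$ with $\gInt(\alpha,P)=\gamma$ if and only if
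\begin{enumerate}
\item $\delta_k\ge0$ and $y_k\ge0$ for $1\le k\le n$,
\item $y_k=0$ implies $y_{k+1}=0$ for $1\le k<n$, and
\item $y_k=\delta_k=0$ implies $\delta_{k+1}=0$ for $1\le k<n$.
\end{enumerate}
\end{thm}

For even cone angles the problem is more rigid, because $\gamma$ then determines the $h$-vector by $h_k=\gamma_k+\gamma_{d-k}$. Conversely, $\gamma$ is determined by $h$ and $y=(y_1,\dots,y_m)$, and we have
\begin{equation}\label{eq:delta}
 2\gamma_k \ = \ h_k-y_k\,,\qquad 2\delta_k \ = \ g_k-(y_k-y_{k-1})\qquad(1\le k\le n)\,.
\end{equation}
Fix the $h$-vector $h$ of a simplicial $d$-polytope. Let $Y(h)\subseteq\R^m$ be the set of vectors $y$ that come from $\gInt(\nu,P)$ for some $P$ with $h(P)=h$. We compare it with the lattice polytope
\[
 K(h) \ \defeq \ \conv\{(z_1,\dots,z_m) : (z_0,\dots,z_m)\text{ is an M-sequence and } z_k-z_{k-1}\le g_k\text{ for }1\le k\le m\}\,.
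\]

\begin{thm}\label{thm:fixed}
Let $h$ be the $h$-vector of a simplicial $d$-polytope.
\begin{enumerate}
\item We have $\{y : 1>y_1/h_1>\dots>y_m/h_m>0\}\subseteq Y(h)\subseteq\interior K(h)$.
\item These three sets coincide if $d\le4$, or if $h$ belongs to a simplex, a stacked polytope or a neighborly polytope.
\item Suppose that $g_k=\binom{c_k+k-1}{k}$ for $1\le k\le n$, with integers $c_1\ge\dots\ge c_n\ge0$. Then $K(h)$ is the closed convex hull of $Y(h)$. Moreover, it is exactly the set of vectors $y$ obtained from even non-negative cone angles and polytopes with $h$-vector $h$.
\end{enumerate}
\end{thm}

For tetrahedra, part (2) is a theorem of Gaddum \cite{Gad}. For simplices in general it gives the converse of the monotonicity proved in \cite{Man}: a vector with $\gamma_0=0$ and $\gamma_k+\gamma_{d-k}=1$ for all $k$ comes from the solid angles of a simplex if and only if it is strictly increasing.

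For arbitrary $h$, solid angles realize everything outside a thin boundary layer.

\begin{thm}\label{thm:bulk}
Let $\gamma\in\R^{d+1}$ with $\gamma_0=0$ and $\gamma_d=1$ be such that all $h_k\defeq\gamma_k+\gamma_{d-k}$ are positive integers. If each of the numbers
\[
 g_1,\dots,g_n,\qquad \delta_1,\dots,\delta_m,\qquad y_1,\dots,y_m
\]
is at least $d^d\,h_n^{1-1/n}$, then $\gamma=\gInt(\nu,P)$ for a simplicial $d$-polytope $P$.
\end{thm}

For $d\ge4$ the exponent $1-1/n$ cannot be lowered, since the $g$-theorem forces $g_{n-1}$ to be of order at least $g_n^{1-1/n}$. The theorem has two consequences.

\begin{cor}\label{cor:linear}
The closed convex hull of the vectors $\gInt(\nu,P)$, over all simplicial $d$-polytopes $P$, is given by $\gamma_0=0$, $\gamma_d=1$ and the non-negativity of the numbers listed in Theorem~\ref{thm:bulk}.
\end{cor}

\begin{cor}\label{cor:order}
The $n$ entries $\gInt_{m+1}(\nu,P),\dots,\gInt_{d-1}(\nu,P)$ can be in any prescribed order. In particular, for every $d\ge6$ there is a simplicial $d$-polytope for which $\gInt(\nu,P)$ is not unimodal.
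\end{cor}

Manecke \cite{Man} proved unimodality of $\gInt(\nu,P)$ for $d\le5$, found a counterexample for $d=6$ by computer, and left $d\ge7$ open. While Theorem~\ref{thm:main} is a full answer for cone angles, our answer for the solid angle is not complete. For $d\ge5$ we do not know whether $Y(h)=\interior K(h)$ holds for every $h$.

Like \cite{PS} and \cite{Man}, we view angle sums as averages over the shadows of a polytope. The new necessary conditions come from averaging the conditions of Billera and Lee \cite{BLpairs} on $h$-vectors of balls. The lattice points defining $K(h)$ appear in work of Kolins \cite{Kol}, who constructs corresponding balls inside Billera--Lee spheres; see \cite{GMN} for recent progress on $h$-vectors of balls. We use balls of the same kind. The additional work is geometric: many of them must be visible in a single polytope, from points on one hyperplane that misses it.

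Section~\ref{sec:prelim} collects what we need about shadows, and Section~\ref{sec:BL} constructs polytopes with prescribed shadows. We prove Theorem~\ref{thm:main} in Section~\ref{sec:cone} and the results on solid angles in Section~\ref{sec:solid}.

\section{Cone angles and shadows}\label{sec:prelim}

Let $P$ be a simplicial $d$-polytope and $C\subseteq\R^{d+1}$ the cone over $P\times\{1\}$. Each facet $F$ has a \Defn{facet form} $q_F$, a linear form that is non-negative on $C$ and vanishes on $F$. We call $w\in\R^{d+1}$ a \Defn{viewpoint} if the numbers $q_F(w)$ are non-zero and both signs occur. The facet $F$ is \Defn{visible} from $w$ if $q_F(w)<0$, and $B(w)$ is the complex generated by the visible facets.

A linear form $\ell$ that is positive on $C\setminus\{0\}$ is a \Defn{chart}. It defines a polytope $C\cap\{\ell=1\}$ projectively equivalent to $P$, whose \Defn{directions} are the vectors in $\ker\ell$. Every viewpoint $w$ is a direction in some chart. So $B(w)$ is an initial part of a line shelling \cite[Chapter 8]{Zie}, hence a shellable ball. Its boundary is the boundary complex of a simplicial $(d-1)$-polytope, the \Defn{shadow} of $P$ along $w$. Put
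\[
 \gamma_k(w) \ \defeq \ h_{d-k}(B(w))\,,
\]
and derive $\delta_k(w)$ and $y_k(w)$ from $\gamma(w)$ as before. The Dehn--Sommerville relations for balls give
\begin{equation}\label{eq:DS}
 \gamma_k(w)+\gamma_{d-k}(-w) \ = \ h_k(P)\,,\qquad y_k(w) \ = \ y_k(-w) \ = \ g_k(\partial B(w))\,,
\end{equation}
the second for $k\le m$. The hyperplanes through the origin parallel to the facets of $P$ cut $\R^d$ into \Defn{regions} $R$. Choose a direction $r_R$ inside each. By \cite[Sections 2 and 3]{Man},
\begin{equation}\label{eq:avg}
 \gInt(\alpha,P) \ = \ \sum_R \alpha(-R)\,\gamma(r_R)\,.
\end{equation}
Moreover, every probability distribution on the regions is induced by a non-negative cone angle, which can be taken even if the distribution is symmetric. In particular, each $\gamma(w)$ is a $\gInt$-vector and satisfies Theorem~\ref{thm:manecke}. The next lemma is essentially contained in \cite{BLpairs}.

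\begin{lem}\label{lem:necessary}
For every viewpoint $w$, both $(y_k(w))_{0\le k\le m}$ and $(y_k(w)+\delta_k(w))_{0\le k\le n}$ are M-sequences, and $y(w)\in K(h(P))$.
\end{lem}
\begin{proof}
The first sequence is the $g$-vector of the shadow. Adding to $P$ a point far away in direction $-w$ gives a simplicial polytope whose boundary is the union of $B(w)$ and a cone over $\partial B(w)$. Its $g$-vector has the entries $h_k(B(w))-h_{d+1-k}(B(w))=y_k(w)+\delta_k(w)$. Finally, $h_k(P)-y_k(w)=\gamma_k(w)+\gamma_k(-w)$ by \eqref{eq:DS}, and this is non-decreasing for $k\le m$ by Theorem~\ref{thm:manecke}.
\end{proof}

To control solid angles, we vary a Gaussian vector instead of the polytope.

\begin{lem}\label{lem:gauss}
Let $X$ be a centered non-degenerate Gaussian vector in the space of directions of some chart. Then $\E\,y(X)\in Y(h(P))$, and $\E\,y(X)$ depends continuously on the covariance of $X$.
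\end{lem}
\begin{proof}
After a linear change of coordinates $X$ is a standard Gaussian vector, which lies in $R$ with probability $\nu(R)$. Now apply \eqref{eq:avg}. Continuity follows from that of the density.
\end{proof}

For a direction $r$ we will use $X_{r,\eps}\defeq Zr+\eps Z'$, where $Z\in\R$ and $Z'\in\R^d$ are independent standard Gaussians. As $\eps\to0$, the vector $X_{r,\eps}/Z$ tends to $r$ in probability, uniformly in $r$, and $y(X_{r,\eps})=y(X_{r,\eps}/Z)$. This is the flattening of polytopes used in \cite{PS,Man}.

We also need \Defn{flat connected sums}. Let $F$ be a facet of $P$ and let $P'$ be another simplicial $d$-polytope. Take a projective copy of $P'$ that has $F$ as a facet and lies above it as the graph of a concave function over a Schlegel diagram \cite[Chapter 5]{Zie}. If we scale this function down, the union $P\#P'$ is a simplicial polytope, and the facets that replace $F$ have normals arbitrarily close to that of $F$. We have $h_k(P\#P')=h_k(P)+h_k(P')$ for $0<k<d$.

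We close the section with a classical double count.

\begin{lem}\label{lem:count}
Let $W$ and $W'$ be sets of monomials of degrees $k$ and $k+1$ in $a$ variables, such that $W$ contains all divisors of degree $k$ of elements of $W'$. Then $|W'|/\binom{a+k}{k+1}\le|W|/\binom{a+k-1}{k}$.
\end{lem}
\begin{proof}
Give the pair $(u,x_iu)$ the exponent of $x_i$ in $x_iu$ as weight. Summing the weights in two ways gives $(k+1)|W'|\le(a+k)|W|$.
\end{proof}

\section{Billera--Lee polytopes and their shadows}\label{sec:BL}

A \Defn{word} of length $k$ is a sequence $u=(u_1\ge\dots\ge u_k)$ of non-negative integers, which we identify with the monomial $x_{u_1}\cdots x_{u_k}$. For the empty word we set $u_1=0$. A word is \Defn{positive} if it has no zeros, and $u^+$ is $u$ with its zeros deleted. For a set $W$ of words, $W_k$ is the subset of words of length $k$. Let $I_u\defeq\bigcup_{j=1}^k\{d+1-2j+u_j,\ d+2-2j+u_j\}$ and
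\[
 F_u \ \defeq \ \{0,\dots,d-2k\}\cup I_u\quad(u\text{ positive})\,,\qquad G_u \ \defeq \ \{0,\dots,d-2k-1\}\cup I_u\,.
\]
These sets have $d+1$ and $d$ elements, and if $k\ge1$ their largest element is $d+u_1$. The \Defn{gap} of a set is the least non-negative integer it does not contain. The gap of $F_u$ is $d+1-2k$, the gap of $G_u$ is $d-2k$, and $G_u\cup\{d-2k\}=F_{u^+}$.

Let $U$ be a finite non-empty set of positive words of length at most $n$. Call $U$ \Defn{shifted} if it is closed under deleting the last letter and under lowering letters, as long as the result is a positive word. We use two published facts.
\begin{itemize}
\item If $U$ is shifted, then the sets $F_u$, $u\in U$, are the facets of a shellable ball $\Delta(U)$ with $h_k(\Delta(U))=|U_k|$ for all $k$. Hence $g_k(\partial\Delta(U))=|U_k|$ for $k\le n$ \cite{BL,Kal}.
\item Every $h$-vector of a simplicial $d$-polytope is attained by a polytope whose boundary complex is $\partial\Delta(U)$ for a shifted set $U$ \cite{BL}.
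\end{itemize}

Let $\hU$ be the set of words $u$ of length at most $m$ with $u^+\in U$. Thus $|\hU_k|=h_k(\partial\Delta(U))$ for $k\le m$. The gap of every $F_u$ is congruent to $d+1$ modulo $2$. So a $d$-set $G$ with gap $d-2k$ lies in at most one facet of $\Delta(U)$, namely $G\cup\{d-2k\}$. It follows that
\begin{equation}\label{eq:gap}
 \text{for $k\le m$, the facets of $\partial\Delta(U)$ with gap $d-2k$ are the $G_u$ with $u\in\hU_k$.}
\end{equation}
All of these facets contain the vertex $0$.

Let $W\subseteq\hU$ be non-empty and closed under deleting the last letter and lowering letters. Let $\Gamma(W)$ be the complex generated by the $G_u$ with $u\in W$. Raising all letters by one turns the sets $G_u$ into the sets $F_u$ for $d-1$ in place of $d$. So $\Gamma(W)$ is a shellable ball with $h_k(\Gamma(W))=|W_k|$; these are the balls of \cite{Kol}. Therefore
\begin{equation}\label{eq:W}
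 B(w)=\Gamma(W)\quad\text{implies}\quad \delta_1(w)=\dots=\delta_n(w)=0\ \text{ and }\ y_k(w)=|W_k|\text{ for }k\le m\,.
\end{equation}

We now make many of these balls visible at once. Write $N_k(c)\defeq\binom{c+k-1}{k}$, with $N_0(c)=1$. Fix integers $c_1\ge\dots\ge c_n\ge0$. Let $U$ consist of the empty word and of the positive words of length $k\le n$ with $u_1\le c_k$, so that $|U_k|=N_k(c_k)$. A \Defn{staircase} is an integer vector $b$ with $c_1\ge b_1\ge\dots\ge b_m\ge-1$. Let $W(b)$ consist of the empty word and of the words $u\in\hU_k$ with $u_1\le b_k$, for $1\le k\le m$. Then $|W(b)_k|=\Phi_k(b_k)$, where $\Phi_k(-1)\defeq0$ and
\[
 \Phi_k(a) \ \defeq \ 1+\sum_{j=1}^k N_j(\min(a,c_j))\qquad(a\ge0)\,.
\]

\begin{lem}\label{lem:stair}
There are a polytope $P$ with boundary complex $\partial\Delta(U)$ and a continuous map $r$ from $[-1,c_1]^m$ to the directions of $P$, such that for every staircase $b$ and every facet $G$:
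\begin{enumerate}
\item if $x\ge b$ and $G\in\Gamma(W(b))$, then $q_G(r(x))<0$;
\item if $x\le b$ and $G\notin\Gamma(W(b))$, then $q_G(r(x))>0$.
\end{enumerate}
In particular, $B(r(b))=\Gamma(W(b))$.
\end{lem}
\begin{proof}
As in \cite{BL}, we obtain $P$ as a shadow of a cyclic polytope. Let $T$ be large, $t_i\defeq T^{(2d+6)^i}$ and $\tau_a\defeq t_{d+a}$. We work in the dual of the space of polynomials in $t$ of degree at most $d+1$. It contains the evaluations $v_i$ at $t_i$ and the coefficient functionals $[t^j]$. For a set $I$ put $p_I\defeq\prod_{i\in I}(t-t_i)$. For integers $c\ge-1$ put
\[
 \lambda(c) \ \defeq \ \tau_c^{-(d+3)} \ = \ \tau_{c+1}^{-1/2}\,,
\]
and extend $\lambda$ to a continuous decreasing function. For $|I|\le d+1$ and $i\le d$ we have
\begin{align}
 \lambda(c)\,|p_I(t_i)| \ &\le \ \tau_a^{-2} &&\text{if } \max I\le d+a \text{ and } 0\le a\le c\,,\label{eq:small}\\
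 \lambda(c)\,|p_I(t_i)| \ &\ge \ \tfrac12\tau_a^{1/2} &&\text{if } \max I=d+a,\ a>c \text{ and } i\notin I\,.\label{eq:large}
\end{align}
For the first, each factor of $|p_I(t_i)|$ is at most $\tau_a$. For the second, each factor is at least $1$ and one is at least $\tau_a/2$.

\emph{The polytope.} The vectors $v_0,\dots,v_{d+c_1+1}$ generate the cone $\widetilde C$ over a cyclic $(d+1)$-polytope. A facet $F$ is \emph{lower} if $p_F$ is non-negative on these vectors, and \emph{upper} if $-p_F$ is. By Gale's evenness condition, the lower facets are the $F_u$ with $u$ positive, of length at most $\lceil d/2\rceil$, and $u_1\le c_1+1$. With $c_{n+1}\defeq0$, let
\[
 z \ \defeq \ -[t^{d+1}]+\sum_{l=1}^{\lceil d/2\rceil}\lambda(c_l)\,v_{d+1-2l}\,.
\]
For an upper facet $F$ we have $z(-p_F)\ge1$. Let $F=F_u$ with $u$ of length $k$. The terms of $z(p_F)$ with $l>k$ vanish. If $u\in U$, the terms with $l\le k$ are small by \eqref{eq:small}, and $z(p_F)=-1+o(1)$ as $T\to\infty$. If $u\notin U$, the term $l=k$ is large by \eqref{eq:large}, and $z(p_F)>0$. Hence $B(z)=\Delta(U)$. So the image $C$ of $\widetilde C$ modulo $z$ is the cone over a $d$-polytope with boundary complex $\partial\Delta(U)$. The form $q_G$ is the polynomial that vanishes on $G$, is annihilated by $z$ and is non-negative on $\widetilde C$.

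\emph{The viewpoints.} Put
\[
 w(x) \ \defeq \ -[t^d]+\sum_{l=1}^m\lambda(x_l)\,v_{d-2l}\,.
\]
We claim that (1) and (2) hold for $w(x)$ and all facets $G$ containing $0$. Since the value of $w(x)$ on $q_G$ is non-increasing in each $x_l$, we may assume $x=b$.

First let $G=G_u$ with $u\in\hU_k$, and let $F=F_{u^+}$. Both $p_G$ and $p_F$ are non-negative on $\widetilde C$, so we can take $q_G=p_G+\eta p_F$ with $\eta=z(p_G)/|z(p_F)|\ge0$. The set $G$ contains $d+1-2l$ whenever $l$ exceeds the length of $u^+$, and for the other $l$ we have $u_1\le c_l$. Thus $\eta=O(\tau_{u_1}^{-2})$ by \eqref{eq:small}, and
\[
 [t^d]\,q_G \ = \ 1-\eta\sum_{i\in F}t_i \ = \ 1-o(1)\,.
\]
If $u\in W(b)$, then $q_G(t_{d-2l})=0$ for $l>k$, and $\lambda(b_l)q_G(t_{d-2l})=o(1)$ for $l\le k$ by \eqref{eq:small}. So $w(b)$ is negative on $q_G$. If $u\notin W(b)$, then $u_1>b_k$, the term $l=k$ is large by \eqref{eq:large}, and $w(b)$ is positive on $q_G$.

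Now let $G$ be any other facet containing $0$. Write $G=F\cap F'$ with facets $F\in\Delta(U)$ and $F'\notin\Delta(U)$ of $\widetilde C$. Suppose that $F'$ is upper. Then $p_F-p_{F'}$, a non-zero multiple of $p_G$, is non-negative on $\widetilde C$. Since $p_G$ is positive at the last vertex $d+c_1+1\notin F$, it is itself non-negative on $\widetilde C$. So an even number of elements of $G$ lie above its gap. The gap is positive, hence equal to $d-2k$ with $k\le m$, and by \eqref{eq:gap} we are in the previous case. Therefore $F'$ is lower, and $q_G$ is a positive combination of $p_F$ and $p_{F'}$. Both have a negative coefficient of $t^d$, so $w(b)$ is positive on $q_G$. This proves the claim.

\emph{The chart.} Let $\ell_0$ be any chart of $C$ and $\ell\defeq q_{G_\emptyset}+\eps\ell_0$. Here $q_{G_\emptyset}=p_{G_\emptyset}$ takes the value $-1$ on every $w(x)$ and vanishes on $v_0$. So
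\[
 r(x) \ \defeq \ w(x)+\frac{1-\eps\ell_0(w(x))}{\eps\ell_0(v_0)}\,v_0
\]
lies in $\ker\ell$. The added term does not affect the facets containing $0$. For small $\eps$ it makes $q_G(r(x))$ positive for all other facets $G$ and all $x$.
\end{proof}

\section{The $\gInt$-vectors of cone angles}\label{sec:cone}

By \eqref{eq:avg}, we can form convex combinations of vectors $\gamma(r)$ as long as they come from one polytope. The next lemma merges different polytopes at the cost of one facet each.

\begin{lem}\label{lem:glue}
Let $w_1,\dots,w_d$ be viewpoints of simplicial $d$-polytopes $P_1,\dots,P_d$. There is a simplicial $d$-polytope with directions $r_0,\dots,r_d$, each a viewpoint, such that $B(r_0)$ is a single facet and, for $i\ge1$, the vector $h(B(r_i))$ arises from $h(B(w_i))$ by adding $1$ to the entry $h_1$.
\end{lem}
\begin{proof}
Let $e_0,\dots,e_d$ be the standard basis of $\R^{d+1}$, with coordinates $x_0,\dots,x_d$. We attach the cone $C_i$ over $P_i$ to the facet $x_i=0$ of the non-negative orthant.

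Choose a facet $G$ of $C_i$ visible from $w_i$ and an invisible facet $F$ that share a ridge $\rho$. Let $a$ generate the ray of $F$ outside $\rho$, and let $b$ be the sum of generators of the rays of $\rho$. Fix a small $\eta>0$ and then a large $\kappa$, the same for all $i$. Place $C_i$ in $\R^{d+1}$ so that the generators of $\rho$ become the $e_j$ with $j\ne0,i$, and
\[
 e_0 \ = \ a\,,\qquad e_i \ = \ \kappa b-w_i-\eta a\,.
\]
This is possible because $q_F(\kappa b-w_i-\eta a)<0$. Call the generators of $C_i$ outside $F$ \emph{new}. Then:
\begin{enumerate}
\item[(a)] Every facet form $q\ne q_F$ of $C_i$ has $q(e_i)>0$. For $q_G$ this holds because $\eta$ is small. For the others it holds because $q(b)>0$ and $\kappa$ is large.
\item[(b)] New generators have $x_i<0$ and $x_j>0$ for all $j\ne i$. Indeed, $q_F$ is a negative multiple of $x_i$. The form $q_G$ is a positive combination of $x_0$ and $x_i$, which forces $x_0>0$. Increasing $\kappa$ by $1$ adds $|x_i|$ to each remaining coordinate.
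\end{enumerate}

Now multiply the coordinates $x_0$ and $x_i$ of $C_i$ and of $w_i$ by a small $\eps>0$. The facet $F$ is preserved, and $w_i$ becomes $r_i\defeq\kappa b-\eps\eta e_0-\eps e_i$. Up to scaling, a facet form $q\ne q_F$ of $C_i$ becomes $q(e_0)x_0+q(e_i)x_i+O(\eps)$. By (a) it is positive on $e_i$. It is also positive on $r_k$ and on the new generators of $C_k$ for $k\ne i$, since these have $x_0=O(\eps)$ and a fixed positive $x_i$.

Let $C$ be generated by $e_0,\dots,e_d$ and all new generators. We have shown that all facets of the $C_i$ other than the attaching ones are facets of $C$. By (b), so is the facet $E$ spanned by $e_1,\dots,e_d$. Together they form a sphere, so they are all the facets of $C$. The facets visible from $r_i$ are those of $B(w_i)$ and $E$. The simplex $E$ meets $B(w_i)$ in the ridge $\rho$ and has the additional vertex $e_i$, so it adds $1$ to $h_1$.

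Finally, put $\theta\defeq\eps\eta/((d-1)\kappa-\eps)$ and $r_0\defeq e_1+\dots+e_d-d\theta e_0$. For small $\eps$, only $E$ is visible from $r_0$. The form $x_0+\theta(x_1+\dots+x_d)$ is a chart of $C$ by (b), and it vanishes on $r_0,\dots,r_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (1) is necessary by Theorem~\ref{thm:manecke}. By \eqref{eq:avg}, the number $y_k$ is an average of the non-negative numbers $y_k(r_R)$. If it vanishes, then $y_k(r_R)=0$ for all regions of positive weight. An M-sequence has only zeros after a zero, so Lemma~\ref{lem:necessary} gives (2). The same argument for $y_k+\delta_k$ gives (3).

Conversely, let $\gamma$ satisfy the conditions. Let $J$ be the set of those coordinates among $\delta_1,\dots,\delta_n,y_1,\dots,y_m$ that are positive on $\gamma$. By (2) there is a $p$ with $0\le p\le m$ such that $y_k\in J$ exactly for $1\le k\le p$. By (2) and (3), $\delta_s\in J$ implies $\delta_k\in J$ for $p<k\le s$.

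Let $1\le s\le n$ and $0\le j\le\min(s,m)$, and let $c$ be a large integer. Apply Lemma~\ref{lem:stair} with $c_k=c$ for $k\le s$ and $c_k=0$ otherwise. The resulting polytope has $h_k=\binom{c+k}{k}$ for $k\le s$ and $h_k=h_s$ for $s\le k\le n$. Let $r=r(b)$, where $b_k=c$ for $k\le j$ and $b_k=-1$ otherwise. By \eqref{eq:W} and \eqref{eq:DS} we have, for $1\le k\le n$,
\[
 y_k(\pm r)=\begin{cases}h_k&k\le j\,,\\0&k>j\,,\end{cases}\qquad \gamma_k(r)=0\,,\qquad \gamma_k(-r)=\begin{cases}0&k\le j\,,\\h_k&k>j\,.\end{cases}
\]
To each coordinate in $J$ we assign a polytope and a viewpoint of this kind.
\begin{itemize}
\item For $y_s\in J$, take $j=s$ and the viewpoint $r$. Its non-zero coordinates are $y_1,\dots,y_s$.
\item For $\delta_s\in J$, take $j=\min(p,s-1)$ and the viewpoint $-r$. Its non-zero coordinates are $y_1,\dots,y_j$ and $\delta_{j+1},\dots,\delta_s$.
\end{itemize}
In both cases the coordinate vector lies in $\R^J$. It equals $c^s/s!$ times the unit vector of the chosen coordinate, plus $O(c^{s-1})$.

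Next we realize these $|J|\le d-1$ vectors in one polytope, together with a direction $r_0$ that sees a single facet and hence has all coordinates zero. If $p\ge1$, we use Lemma~\ref{lem:glue}. It adds $1$ to the coordinate $y_1\in J$ of each vector, which does not affect the description just given. If $p=0$, then always $j=0$, and the assigned viewpoints see all facets but one of their polytopes $P_i$. In this case we take a simplex with facets $F_0,\dots,F_d$ and directions $r_i$ from which only $F_i$ is visible. We attach $P_i$ to $F_i$ by a flat connected sum, for $1\le i\le|J|$. Then $B(r_i)$ is $\partial P_i$ minus a facet, as required.

For large $c$ the vectors obtained are a basis of $\R^J$. The coefficients of $\gamma$ in this basis are positive and tend to $0$ as $c\to\infty$. We put the remaining weight on $r_0$ and conclude by \eqref{eq:avg}.
\end{proof}

\section{Solid angles and unimodality}\label{sec:solid}

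We begin with a fixed $h$-vector. Let $S\defeq\{s\in\R^m:1\ge s_1\ge\dots\ge s_m\ge0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(1) and (2)]
\emph{The second inclusion.} Let $y$ come from $\gInt(\nu,P)$. Then $y\in K(h)$ by \eqref{eq:avg} and Lemma~\ref{lem:necessary}. Suppose that a non-zero linear form $\varphi$ attains its minimum over $K(h)$ at $y$. All regions have positive solid angle, so it also attains the minimum at every $y(r_R)$. Choose $k$ such that $\varphi$ is non-zero on the unit vector $e_k$, and fix a facet $F$.

The forms of the $d$ neighbors of $F$ restrict to the facet forms of the simplex $F$. So there is a direction $r$ parallel to $F$ on which exactly $k$ of them are negative and the others positive. We take $r$ generic, so that the only other facet form that can vanish on it is that of a facet parallel to $F$. Distinct facet forms are linearly independent in pairs. Hence near $r$ there are viewpoints $w^+$ and $w^-$ with $B(w^+)=B(w^-)\cup F$ and $F\notin B(w^-)$, and we can choose either one of them to be a direction of $P$. Adding $F$ is a shelling step along $k$ ridges, so $y(w^+)=y(w^-)+e_k$. Let the viewpoint with the larger value of $\varphi$ be the direction. The other one then gives a point of $K(h)$ below the minimum, a contradiction.

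\emph{The first inclusion.} Let $P$ have $h$-vector $h$ and boundary complex $\partial\Delta(U)$, and let $v_i$ generate the ray of the vertex $i$. Since $\{0,\dots,d-1\}$ is a facet, $v_0,\dots,v_d$ is a basis. For each $i\le d$ some facet has gap $i$, because $\{0,\dots,i-1\}$ is a face. Use the coordinates dual to the basis $(T^{-i}v_i)$. After scaling, the form of any facet with gap $i$ is then the $i$-th coordinate plus $O(1/T)$. Choose one such form $\eta_i$ for each $i$. The $\eta_i$ are a basis of the dual space, and in this basis every facet with gap $i$ has the form $\eta_i+O(1/T)$. We use the chart $\ell=\eta_0+\eta_d+\eps(\eta_1+\dots+\eta_{d-1})$.

Given $s\in S$, put $s_0=1$. Let $\theta_{d-2k}\defeq\pi s_k$ for $0\le k\le m$ and $\theta_i\defeq0$ for all other $i$, including $i=0$. Define a non-degenerate Gaussian vector $X_s\in\ker\ell$ by
\[
 \eta_i(X_s) \ = \ Z_1\cos\theta_i+Z_2\sin\theta_i+\eps Z_i'\qquad(1\le i\le d)\,,
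\]
with independent standard Gaussians $Z_1,Z_2,Z'_1,\dots,Z'_d$. Since $\theta_d=\pi$, we get $\eta_0(X_s)=Z_1+O(\eps)$. As $y(X_s)=y(-X_s)$, we may condition on $Z_1>0$. The argument of $(Z_1,Z_2)$ is then $\pi(\psi-\frac12)$ with $\psi$ uniform in $(0,1)$, and $Z_1\cos\theta_i+Z_2\sin\theta_i<0$ if and only if $\theta_i>\pi\psi$.

Let $\eps\to0$ and $T\to\infty$. With probability tending to $1$, uniformly in $s$, the visible facets are those with gap $d-2k$ for some $k$ with $s_k>\psi$. By \eqref{eq:gap} and \eqref{eq:W}, we then have $y_k(X_s)=h_k$ if $s_k>\psi$ and $y_k(X_s)=0$ otherwise. So the continuous map $f(s)\defeq(\E\,y_k(X_s)/h_k)_{1\le k\le m}$ tends uniformly to the identity on $S$. Given $s^*\in\interior S$, the map $s\mapsto s^*+s-f(s)$ eventually sends $S$ into itself. Brouwer's fixed point theorem gives an $s$ with $f(s)=s^*$, and Lemma~\ref{lem:gauss} finishes the proof of (1).

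For (2) it suffices to show that $(z_k/h_k)_k\in S$ for all lattice points $z$ defining $K(h)$. Always $0\le z_k\le h_k$, which settles $d\le4$. For simplices and stacked polytopes we have $g_k=0$ for $2\le k\le m$, so $z_k\le z_{k-1}$ and $h_k=h_{k-1}$. For neighborly polytopes we have $h_k=\binom{h_1+k-1}{k}$ for $k\le m$, and Lemma~\ref{lem:count} applies with $a=h_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(3)]
Let $P$ and $r$ be as in Lemma~\ref{lem:stair}. We show that $K(h)$ is the convex hull of the points $y(r(b))=(\Phi_k(b_k))_k$, where $b$ ranges over the staircases. This suffices. Each of these points is the limit of $\E\,y(X_{r(b),\eps})\in Y(h)$ as $\eps\to0$. By \eqref{eq:avg}, their convex combinations are realized on $P$ by even cone angles. By Lemma~\ref{lem:necessary}, no non-negative cone angle gives a point outside $K(h)$.

Let $z$ be one of the lattice points defining $K(h)$, and let $W_k$ consist of the lexicographically first $z_k$ words of $\hU_k$. We first check that $W=\bigcup_kW_k$ is closed under divisors; compare \cite{Kol}. For $1\le k<m$, let $W_k^+$ be the initial segment of those words of $\hU_{k+1}$ whose first $k$ letters form a word of $W_k$. Deleting the last letter gives the lexicographically largest divisor of degree $k$, so it is enough to show $|W_k^+|\ge z_{k+1}$. If $W_k$ contains all words of $\hU_k$ with $u_1\le c_{k+1}$, then $W_k^+$ contains $x_0W_k$ and $U_{k+1}$, so $|W_k^+|\ge z_k+g_{k+1}\ge z_{k+1}$. Otherwise $W_k$ is an initial segment among all words of length $k$, and all extensions of its words lie in $\hU_{k+1}$. Then $|W_k^+|$ is Macaulay's bound for the term following $z_k$ in an M-sequence, and again $|W_k^+|\ge z_{k+1}$.

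For $0\le a\le c_1$ and $1\le k\le m$, let $\sigma_k(a)$ be the proportion of words in $W_k$ among the words of $\hU_k$ with first letter $a$. It is non-increasing in $a$. It is also non-increasing in $k$. For $a\le c_{k+1}$, delete the first letter and apply Lemma~\ref{lem:count} in the variables $x_0,\dots,x_a$. For $a>c_{k+1}$, multiplication by $x_0$ is a bijection between the words with first letter $a$ in $\hU_k$ and those in $\hU_{k+1}$, and $W$ is closed under divisors.

For $0<s<1$ let $b_k(s)$ be the largest $a$ with $\sigma_k(a)>s$, or $-1$ if there is none. Then $b(s)$ is a staircase and $z_k=\int_0^1\Phi_k(b_k(s))\,ds$.
\end{proof}

\begin{example}
For $d=5$ and $h=(1,4,5,5,4,1)$, part (3) applies with $(c_1,c_2)=(3,1)$. The polygon $K(h)$ has the vertices $(0,0)$, $(4,0)$, $(4,5)$ and $(2,3)$. The edge through $(0,0)$ and $(2,3)$ gives the sharp inequality $2y_2<3y_1$ for solid angles. It does not follow from Theorem~\ref{thm:manecke}, which allows $y=(\frac12,1)$.
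\end{example}

For general $h$ we round the $g$-vector down to the form in part (3) and hide the remainder in a flat connected sum.

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Put $\beta\defeq(n+1)^nh_n^{1-1/n}\ge1$. Since $d^d\ge2n(n+1)^{n+1}$, the numbers in the theorem are at least $2n(n+1)\beta$. If $1\le k\le n$ and $N_k(c)\le h_n$, then $c\le kh_n^{1/k}$, and therefore
\begin{equation}\label{eq:beta}
 N_j(c+1) \ \le \ (c+1)^{k-1} \ \le \ \beta\qquad\text{for }0\le j<k\,.
\end{equation}
We also use $N_k(c+1)-N_k(c)=N_{k-1}(c+1)$.

\emph{The polytope.} Let $c_k$ be maximal with $N_k(c_k)\le g_k-2(n+1-k)\beta$, and put $\rho_k\defeq g_k-N_k(c_k)$. By \eqref{eq:beta},
\[
 2(n+1-k)\beta \ \le \ \rho_k \ < \ \big(2(n+1-k)+1\big)\beta \ \le \ (2n+1)\beta\,.
\]
Thus $N_k(c_k)>\beta\ge N_k(c_{k+1})$ for $k<n$, so $c_1\ge\dots\ge c_n$. Also $\rho_1-1,\rho_2,\dots,\rho_n$ is a non-increasing sequence of non-negative integers. Preceded by $1$, it is an M-sequence and hence the $g$-vector of a simplicial $d$-polytope $P'$.

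Take the polytope of Lemma~\ref{lem:stair} and attach $P'$ by a flat connected sum to a facet $F$ that does not contain $0$. The resulting polytope $P$ has $h$-vector $h$. We have $q_F(r(x))>0$ on the whole compact cube. So if the sum is flat enough, statements (1) and (2) of Lemma~\ref{lem:stair} remain true for $P$.

\emph{A box of staircases.} Let $1\le k\le m$. On $\{0,\dots,c_1\}$ the function $\Phi_k$ is strictly increasing, with steps at most $n\beta$ by \eqref{eq:beta}. We have $\Phi_k(0)=1<y_k$. Since $\gamma_k\ge\delta_1$, we also have
\[
 \Phi_k(c_1) \ = \ h_k-\rho_1-\dots-\rho_k \ > \ h_k-2\gamma_k \ = \ y_k\,.
\]
Let $b_k^-$ be the largest integer with $\Phi_k(b_k^-)<y_k$, and $b_k^+$ the smallest with $\Phi_k(b_k^+)>y_k$. For $k<m$, \eqref{eq:beta} gives $\Phi_k(c_{k+1})\le n\beta<y_k$, so $b_k^-\ge c_{k+1}$. Using \eqref{eq:delta} we obtain
\begin{align*}
 \Phi_{k+1}(b_k^-) \ = \ \Phi_k(b_k^-)+N_{k+1}(c_{k+1}) \ &> \ y_k+g_{k+1}-(3n+1)\beta\\
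 &= \ y_{k+1}+2\delta_{k+1}-(3n+1)\beta \ > \ y_{k+1}\,.
\end{align*}
Hence $b_{k+1}^+\le b_k^-$, and every vertex of the box $Q\defeq\prod_k[b_k^-,b_k^+]$ is a staircase.

\emph{Hitting $y$.} We use that $h(\Gamma)\le h(\Gamma')$ whenever $\Gamma\subseteq\Gamma'$ are Cohen--Macaulay complexes of the same dimension \cite{St93}. Let $x\in Q$ and let $r'$ be a viewpoint close to $r(x)$. By compactness, the required closeness does not depend on $x$. We have $B(r')\subseteq\Gamma(W(b^+))$, so $h_{d-k}(B(r'))=0$ and $y_k(r')=h_k(B(r'))$ for $k\le m$.

If $x_k=b_k^-$, let $b$ be $b^+$ with its $k$-th entry lowered to $b_k^-$. Then $x\le b$, so $B(r')\subseteq\Gamma(W(b))$ and $y_k(r')\le\Phi_k(b_k^-)<y_k$. If $x_k=b_k^+$, let $b$ be $b^-$ with its $k$-th entry raised to $b_k^+$. Then $x\ge b$, so $B(r')\supseteq\Gamma(W(b))$ and $y_k(r')\ge\Phi_k(b_k^+)>y_k$.

For small $\eps$, the continuous map $x\mapsto\E\,y(X_{r(x),\eps})-y$ on $Q$ therefore has a negative $k$-th coordinate on the face $x_k=b_k^-$ and a positive one on the face $x_k=b_k^+$. By the Poincar\'e--Miranda theorem it has a zero. So $y\in Y(h)$ by Lemma~\ref{lem:gauss}.
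\end{proof}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
We use the coordinates $(g_1,\dots,g_n,y_1,\dots,y_m)$. By \eqref{eq:delta}, the polyhedron $\Pi$ in question is given by $g\ge0$, $y\ge0$ and $y_k-y_{k-1}\le g_k$ for $1\le k\le m$, where $y_0=1$. It contains the closed convex hull $H$ by Theorem~\ref{thm:manecke} and the $g$-theorem. Its recession cone $\Pi_0$ is given by the same inequalities with $y_0=0$.

By Theorem~\ref{thm:bulk}, all large integer multiples of an interior lattice point of $\Pi_0$ lie in $H$. So $\Pi_0$ is contained in the recession cone of $H$. Given $(g,y)\in\Pi$, put $s_k\defeq\min(1,y_1,\dots,y_k)$. Then $(0,s)\in H$ by Theorem~\ref{thm:fixed} for the simplex. Also $(g,y-s)\in\Pi_0$, because for each $k$ either $s_k=s_{k-1}$ or $s_k=y_k$, where $s_0=1$. Hence $(g,y)\in H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
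Let $\sigma\colon\{m+1,\dots,d-1\}\to\{1,\dots,n\}$ be a bijection and $T$ a large integer. Put $\gamma_0=0$, $\gamma_d=1$ and
\[
 \gamma_k \ = \ kdT\quad(1\le k\le m)\,,\qquad \gamma_k \ = \ (d^2+\sigma(k))\,T\quad(m<k<d)\,.
\]
For $1\le k\le m$ we have $\delta_k=dT$, $y_k\ge(d^2-md)T$ and $g_k\ge(d-n)T$. If $d$ is even, then also $g_n\ge(d^2-md-n)T$. All these bounds are at least $T$, while $h_n=O(T)$. So Theorem~\ref{thm:bulk} applies for large $T$. For $d\ge6$ we have $n\ge3$, and we can choose $\sigma$ with $\sigma(d-3)>\sigma(d-2)<\sigma(d-1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} S.~Backman, S.~Manecke and R.~Sanyal, \emph{Generalized angle vectors, geometric lattices, and flag-angles}, preprint, 2018.
\bibitem{BL} L.~J. Billera and C.~W. Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A 31 (1981), 237--255.
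\bibitem{BLpairs} L.~J. Billera and C.~W. Lee, \emph{The numbers of faces of polytope pairs and unbounded polyhedra}, European J. Combin. 2 (1981), 307--322.
\bibitem{Cam} K.~A. Camenga, \emph{Vector spaces spanned by the angle sums of polytopes}, Beitr\"age Algebra Geom. 47 (2006), 447--462.
\bibitem{Gad} J.~W. Gaddum, \emph{The sums of the dihedral and trihedral angles in a tetrahedron}, Amer. Math. Monthly 59 (1952), 370--371.
\bibitem{GMN} L.~E. Grisales G\'omez, S.~Murai and I.~Novik, \emph{New necessary conditions on $h$-vectors of simplicial balls}, arXiv:2611.22026.
\bibitem{Hoehn} W.~H\"ohn, \emph{Winkel und Winkelsumme im $n$-dimensionalen euklidischen Simplex}, doctoral thesis, ETH Z\"urich, 1953.
\bibitem{Kal} G.~Kalai, \emph{Many triangulated spheres}, Discrete Comput. Geom. 3 (1988), 1--14.
\bibitem{Kol} S.~Kolins, \emph{$f$-vectors of triangulated balls}, Discrete Comput. Geom. 46 (2011); arXiv:0912.2091.
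\bibitem{Man} S.~Manecke, \emph{Angle sums of simplicial polytopes}, arXiv:2007.07050.
\bibitem{PS} M.~A. Perles and G.~C. Shephard, \emph{Angle sums of convex polytopes}, Math. Scand. 21 (1967), 199--218.
\bibitem{Som} D.~M.~Y. Sommerville, \emph{The relations connecting the angle-sums and volume of a polytope in space of $n$ dimensions}, Proc. Roy. Soc. London Ser. A 115 (1927), 103--119.
\bibitem{St80} R.~P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. 35 (1980), 236--238.
\bibitem{St93} R.~P. Stanley, \emph{A monotonicity property of $h$-vectors and $h^*$-vectors}, European J. Combin. 14 (1993), 251--258.
\bibitem{Zie} G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.
\end{thebibliography}

\end{document}
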